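\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\mn}[1]{\mathsf{#1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\var}{\mn{var}}
\newcommand{\at}{\mn{at}}
\newcommand{\cl}{\mn{cl}}
\newcommand{\key}{\mn{key}}
\newcommand{\blk}{\mn{blk}}
\newcommand{\LW}{\mn{LW}}

\title{Efficient Query Maintenance in Databases with\\
Functional Dependencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the conjunctive queries (CQs) that can be maintained with
constant update time on databases that satisfy a given set of
functional dependencies. The criterion is a local version of the
well-known extension of a CQ along its dependencies. For testing and
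counting answers, we obtain unconditional dichotomies that cover all
CQs. For constant-delay enumeration, we obtain a dichotomy for
self-join free CQs under the OMv conjecture. The same technique removes
the restriction to combinatorial algorithms from the known dichotomy
for static databases.
\end{abstract}

A query that is asked repeatedly over a changing database should be
maintained rather than recomputed. In the best case, inserting or
deleting a fact takes constant time, and between updates one can test
a candidate answer in constant time, count the answers in constant
time, and enumerate them with constant delay. For unconstrained
databases, \citet{BKS17,BKS18} identified the conjunctive queries (CQs)
that admit this. Up to equivalence, these are the \emph{t-hierarchical}
CQs for testing, and the \emph{q-hierarchical} CQs for counting and,
in the absence of self-joins, for enumeration. The lower bounds rest on
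the online matrix-vector multiplication (OMv) conjecture and, for
counting, also on the orthogonal vectors conjecture.

Both classes are small, but keys and other functional dependencies
(FDs) make many further CQs maintainable. \citet{BKS18} observed this
on examples and left the classification under FDs open.
\citet{WY20} studied acyclic foreign-key joins, with bounds that depend
on the update sequence. The general criterion in current use is based
on the \emph{FD-extension} $q^+$ of a CQ $q$, also called its reduct,
which adds to every atom all variables that it determines
\citep{OHK09,CK20}. \citet[Theorem~26]{FIVM} state that constant update
time and delay can be achieved whenever $q^+$ is q-hierarchical, and
\citet{Olt24} reports an industrial workload of about 6000 queries of
which 76\% become q-hierarchical under FDs.

When every update is admitted that keeps the FDs satisfied, however,
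this condition is not sufficient. Consider the Boolean CQs
\[
\begin{array}{rcl}
q_1 &=& \mn{buyer}(x,y)\wedge\mn{depot}(y,z)\wedge\mn{carrier}(z,w)
        \wedge\mn{requests}(x,w),\\[1mm]
q_2 &=& q_1\wedge\mn{prefers}(y,w),
\end{array}
\]
where the first position of every relation is a key. The extensions of
both CQs are q-hierarchical and have the same hyperedges $\{x,y,z,w\}$,
$\{y,z,w\}$, and $\{z,w\}$. Now take an order $x$ for each 1-entry
$(i,j)$ of a Boolean matrix, with buyer $i$ and requested carrier $j$,
and assign a set $U$ of buyers to a single depot. Two updates make $j$
the carrier of that depot, and $q_1$ then tells us whether column $j$
has a 1 in some row from $U$. We will see that this rules out constant
update time for $q_1$, while $q_2$ does admit it. So no condition on
the hypergraph of $q^+$ captures maintainability.

In this paper, we settle the classification for arbitrary FDs. We start
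from an idea of \citet{LP22}, who study static enumeration under
ontologies with functional roles. Their lower bounds cannot pass to
$q^+$, so they build hard databases for $q$ itself, from constants
$\langle x,f\rangle$ in which $f$ stores values for the variables that
$x$ determines. We cannot pass to $q^+$ either, because one update may
rewrite many extended facts. We isolate from their construction the sets
of variables that can carry a value without violating an FD, and call
them \emph{regions}. Such sets also occur in the colorings of
\citet{GLVV12} and in the embeddings of \citet{Deeds26}. Our main
observation is that regions govern the algorithms too: what matters is
the extension of an atom computed \emph{inside} a region. This leads to
\emph{locally t-hierarchical} and \emph{locally q-hierarchical} CQs.

We show that testing can be maintained in constant time for locally
t-hierarchical CQs, and counting and enumeration for locally
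q-hierarchical ones. For all other CQs, taken up to equivalence under
the FDs, we prove lower bounds. Testing and counting require time
$\Omega(\log m/\log\log m)$ on databases with $m$ facts, without any
assumption, and they are impossible in time $O(m^{1/2-\varepsilon})$
under the OMv conjecture. Self-joins are allowed here, which for counting
takes a new argument since the usual duplication of constants violates
FDs. For enumeration, we prove the OMv bound for self-join free CQs.
The same restriction is present in the dichotomy without FDs.

Finally, we apply regions to static databases. \citet{CK20} asked
whether a cyclic FD-extension always rules out linear time.
\citet{Deeds26} recently confirmed this for combinatorial algorithms,
and for arbitrary algorithms when $q^+$ has no quantified variables. We
prove it for all self-join free CQs and arbitrary algorithms, under the
assumption that is needed already without FDs.

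\section{Preliminaries}
\label{sect:prelims}

A \emph{database} is a finite set of facts $R(c_1,\dots,c_k)$ with
$k\geq1$. An \emph{FD} has the form $R\colon P\to p$, where $P$ is a
non-empty set of positions of $R$ and $p$ is a position. It is
satisfied if any two $R$-facts that agree on $P$ agree on $p$.
Throughout, $\Delta$ is a finite set of FDs, and a
\emph{$\Delta$-database} is a database that satisfies all of them.

\paragraph{Queries.}
A \emph{CQ} $q(\bar x)$ is a finite non-empty set of atoms over
variables, together with a tuple $\bar x$ of variables that occur in
it, possibly with repetitions. We write $F$ for the set of these
\emph{answer variables}. The other variables in $\var(q)$ are
\emph{quantified}, and $q$ is \emph{Boolean} if $F=\emptyset$. The set
$q(\D)$ of \emph{answers} consists of the tuples $h(\bar x)$ with $h$ a
homomorphism from $q$ to $\D$. Reading atoms as facts gives the
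database $\D_q$. We call $q$ \emph{self-join free} if its atoms have
pairwise distinct relation symbols.

For $C\subseteq\var(q)$, let $\at(C)$ be the set of atoms that contain a
variable from $C$, let $V(C)=\var(\at(C))$, and let
$N(C)=V(C)\setminus C$. Two variables are \emph{adjacent} if they share
an atom. Connectedness and components of a set of variables refer to
the graph induced on it. A CQ is \emph{q-hierarchical} if for all
variables $x,y$, the sets $\at(x)$ and $\at(y)$ are disjoint or
comparable, and $\at(x)\subsetneq\at(y)$ with $x\in F$ implies
$y\in F$.

We call $q$ \emph{reduced} if $\D_q$ satisfies $\Delta$ and every
endomorphism of $q$ that is the identity on $F$ is an automorphism.
Self-join free CQs are reduced. Every CQ has the same answers on
$\Delta$-databases as some reduced CQ: identify variables until
$\Delta$ is satisfied, and then pass to the image under a non-injective
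endomorphism that fixes $F$ pointwise, for as long as there is one.

\paragraph{Extensions.}
An atom $\alpha=R(y_1,\dots,y_k)$ and an FD $R\colon P\to p$ give rise
to the \emph{rule} $\{y_i\mid i\in P\}\to y_p$ of $\alpha$. For
$A\subseteq q$, we denote by $\cl_A(X)$ the least superset of $X$ that
is closed under the rules of the atoms in $A$. We set $X^+=\cl_q(X)$ and
$\alpha^+=\var(\alpha)^+$, and call $X$ \emph{closed} if $X^+=X$.
Intersections of closed sets are closed, and so is $\emptyset$. The
\emph{FD-extension} $q^+$ has answer variables $F^+$ and, for every
$\alpha\in q$, an atom with a fresh symbol and variables $\alpha^+$.

\paragraph{Maintenance.}
An \emph{update} inserts or deletes one fact, and is admitted if the
result is a $\Delta$-database. An algorithm starts from the empty
database and processes updates interleaved with requests. For
\emph{testing}, a request asks whether a given tuple is in $q(\D)$. For
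\emph{counting}, it asks for $|q(\D)|$. For \emph{enumeration}, it asks
for a list of $q(\D)$ without repetitions. A task can be
\emph{maintained in time $t(m)$} if every update and every request
takes time $O(t(m))$, where $m$ is the largest number of facts reached
so far. For enumeration, we bound the delay until the next answer or
the end of the list. The CQ and $\Delta$ are fixed. Constant time allows
us to load an initial database in linear time.

Like \citet{BKS18}, we use a RAM with logarithmic word size and
zero-initialized arrays of fixed dimension. For each FD
$R\colon P\to p$, we keep a table that maps values on $P$ to the value
on $p$ and the number of facts that witness it. These tables are updated
in constant time. Applying rules one at a time gives the following.

\begin{lemma}\label{lem:lookup}
Let $\D$ be a $\Delta$-database, $A\subseteq q$, and $g$ an assignment
on $X\subseteq\var(A)$. All homomorphisms from $A$ to $\D$ that extend
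$g$ agree on $\cl_A(X)$. In constant time, one can compute their only
possible restriction to $\cl_A(X)$ or establish that there are none.
\end{lemma}

In particular, the answers to $q$ on a $\Delta$-database are in
bijection with the restrictions to $F^+$ of the homomorphisms from $q$.

\section{Upper Bounds}
\label{sect:upper}

A \emph{region} is a non-empty connected set $C\subseteq\var(q)$ whose
complement is closed. The latter means that $X\cap C\neq\emptyset$ for
every rule $X\to y$ with $y\in C$. For unary FDs, the variables that
have a functional path to a given variable form a region, and these are
the regions used by \citet{LP22}. A region is \emph{quantified} if it
contains no answer variable.

The \emph{local extension} of $\alpha\in\at(C)$ is
$\alpha^C=\cl_{\at(C)}(\var(\alpha))$. A variable $w\in V(C)$ is a
\emph{port} of $C$ if
\begin{description}
\item[P1] $w$ occurs in an atom outside $\at(C)$, or
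\item[P2] $w\in F$ and $C$ is quantified.
\end{description}
The region $C$ is \emph{bad} if $w\notin\alpha^C$ for some port $w$ and
some $\alpha\in\at(C)$. We call $q$ \emph{locally q-hierarchical} if it
has no bad region, and \emph{locally t-hierarchical} if it has no bad
quantified region. For Boolean CQs, the two notions coincide.
Informally, a view that summarizes $\at(C)$ is indexed by the ports of
$C$. If $C$ is not bad, then an update determines the affected index
using only relations that the view depends on.

For $\Delta=\emptyset$, singletons are regions, and the absence of bad
singletons restates the definition of q-hierarchical CQs. Larger regions
$C$ then add nothing, as each contains a variable $x$ with
$\at(x)=\at(C)$. Quantified regions yield the t-hierarchical CQs in the
same way.

\begin{example}
In $q_1$ and $q_2$, the regions are $\{x\}$, $\{x,y\}$, $\{x,y,z\}$,
and $\{x,y,z,w\}$. The last two have no ports. The first has ports $y$
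and $w$, which both of its atoms determine locally. The region
$C=\{x,y\}$ has ports $z$ and $w$. In $q_1$, we have
$\mn{depot}(y,z)^C=\{y,z\}$ because the rule $z\to w$ belongs to an
atom outside $\at(C)$, and so $C$ is bad. In $q_2$, the atom
$\mn{prefers}(y,w)$ supplies the rule $y\to w$, and no region is bad.
\end{example}

\begin{theorem}\label{thm:upper}
Let $q$ be a CQ and $\Delta$ a set of FDs.
\begin{enumerate}
\item If $q$ is locally t-hierarchical, then testing can be maintained
in constant time.
\item If $q$ is locally q-hierarchical, then counting and enumeration
can be maintained in constant time.
\end{enumerate}
\end{theorem}

The algorithm keeps a forest of views, in the style of \citet{BKS17}
and \citet{FIVM}. The difficulty lies in finding the forest. This takes
three lemmas, which are proved in Appendix~\ref{app:upper}. The first
produces regions, and the second says that local and global extensions
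agree on regions that are not bad.

\begin{lemma}\label{lem:regions}
\begin{enumerate}
\item If $K$ is closed and $C$ is a component of $\var(q)\setminus K$,
then $C$ is a region, $N(C)\subseteq K$, and $K\cup C$ is closed.
\item If $C$ is a region, then $\alpha\in\at(C)$ iff $\alpha^+$ meets
$C$, and $C$ is quantified iff $F^+\cap C=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:local}
Let $C$ be a region that is not bad and $\alpha\in\at(C)$. Then
$X^+\cap V(C)\subseteq\alpha^C$ if $X=\var(\alpha)$, if $X=\var(\beta)$
for an atom $\beta\notin\at(C)$, and if $X=F$ and $C$ is quantified.
\end{lemma}

For a region $C$, define the closed set
\[
K_C=\bigcap_{\alpha\in\at(C)}\alpha^+\ \text{ if $C$ is quantified,}
\qquad
K_C=F^+\cap\bigcap_{\alpha\in\at(C)}\alpha^+\ \text{ otherwise.}
\]
We call $C$ \emph{anchored} if $N(C)\subseteq K_C$. In this case, let
$\blk(C)=C\cap K_C$ be the \emph{block} of $C$, let
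$\key(C)=N(C)\cup\blk(C)$, and let the \emph{children} of $C$ be the
components of $C\setminus K_C$. A child $C'$ is also a component of
$\var(q)\setminus K_C$. It is thus a region, and
$N(C')\subseteq V(C)\cap K_C=\key(C)$. It is again anchored because
$C'\subseteq C$ implies $K_C\subseteq K_{C'}$.

\begin{lemma}\label{lem:block}
Let $C$ be an anchored region such that no region contained in $C$ is
bad. Then $\blk(C)\neq\emptyset$, and $\key(C)\subseteq\alpha^C$ for
all $\alpha\in\at(C)$.
\end{lemma}

We now prove Theorem~\ref{thm:upper}. Giving each atom its own copy of
its relation symbol, with the same FDs, changes no rule and turns one
update into constantly many. We may thus assume that $q$ is self-join
free.

For Point~2, take the components of $\var(q)$ as roots. They are
anchored since $N(C)=\emptyset$. For Point~1, take the components of
$\var(q)\setminus F^+$. They are quantified and satisfy
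$N(C)\subseteq F^+$, so they are anchored by Lemma~\ref{lem:local}. In
both cases, no region contained in a root is bad. By
Lemma~\ref{lem:block}, repeatedly adding children gives a finite forest
whose blocks partition the union of the roots.

\paragraph{Views.}
Let $C$ be a node, $b$ an assignment on $N(C)$, and $a$ an assignment on
$\key(C)$. Consider the homomorphisms from $\at(C)$ to the current
database. Let $\mn{cnt}_C(b)$ be the number of distinct restrictions to
$C\cap F^+$ of those that extend $b$, and define $\mn{val}_C(a)$
likewise for those that extend $a$. Let $\mn{sum}_C(b)$ be the sum of
$\mn{val}_C(a)$ over all $a$ that extend $b$. If $C$ is not quantified,
then $\blk(C)\subseteq F^+$ and so $\mn{cnt}_C(b)=\mn{sum}_C(b)$.
Otherwise, $\mn{cnt}_C(b)=\min(1,\mn{sum}_C(b))$.

The set $\at(C)$ is the disjoint union of the sets $\at(C')$ for the
children $C'$ and a set $\mn{own}(C)$ of atoms whose variables are in
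$\key(C)$. Hence
\begin{equation}\label{eq:val}
\mn{val}_C(a)=[\,a\text{ satisfies }\mn{own}(C)\,]\cdot
\prod_{C'\text{ child of }C}\mn{cnt}_{C'}(a|_{N(C')}).
\end{equation}
We store the database, the arrays $\mn{val}_C$ and $\mn{sum}_C$, and for
every $b$ a doubly linked list $L_C(b)$ of the extensions $a$ of $b$
with $\mn{val}_C(a)>0$. A further array points from $a$ to its list
entry. Initially, all numbers are zero and all lists are empty. All
numbers fit into constantly many words.

\paragraph{Updates.}
Suppose that a fact for the relation of atom $\alpha$ is inserted or
deleted. Let $\D_1$ be the database with this fact and $\D_0$ the one
without. Only nodes $C$ with $\alpha\in\at(C)$ are affected, and they
lie on one branch. If $\mn{val}_C(a)$ changes, then some homomorphism
from $\at(C)$ to $\D_1$ extends $a$ and is not a homomorphism to
$\D_0$. It must map $\alpha$ to the updated fact. Since
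$\key(C)\subseteq\alpha^C$, Lemma~\ref{lem:lookup}, applied to $\D_1$
and $A=\at(C)$, shows that there is at most one candidate for $a$ and
finds it in constant time. We compute the candidates for all nodes on
the branch and then process these nodes bottom-up. At each, we
recompute $\mn{val}_C(a)$ by~\eqref{eq:val} and adjust one entry of
$\mn{sum}_C$ and one list.

\paragraph{Requests.}
To test a tuple, we check that it defines an assignment on $F$ and
extend this to $F^+$ by Lemma~\ref{lem:lookup}, rejecting on failure. We
accept iff the result $g$ satisfies all atoms whose variables are in
$F^+$ and $\mn{cnt}_C(g|_{N(C)})=1$ for all roots $C$ of the forest for
Point~1. Every other atom is in $\at(C)$ for exactly one root, so this
is correct.

In the forest for Point~2, the number of answers is the product of
$\mn{cnt}_C(\emptyset)$ over the roots. If it is positive, we enumerate
as follows. The nodes that are not quantified are closed under taking
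parents, and their blocks partition $F^+$. We order them with parents
first and run nested loops, one for each such node $C$. The loop for
$C$ ranges over $L_C(b)$, where $b$ is the restriction of the
assignment chosen at the parent, or empty at a root.
By~\eqref{eq:val}, no list that we enter is empty, so the delay is
constant. Also by~\eqref{eq:val}, the chosen assignments satisfy the
sets $\mn{own}(C)$ and extend independently into all maximal quantified
nodes. Conversely, every homomorphism from $q$ gives positive
$\mn{val}_C$ at every node. The loops therefore produce each restriction
of a homomorphism to $F^+$ exactly once. Projecting to $\bar x$ creates
no repetitions by Lemma~\ref{lem:lookup}. This proves
Theorem~\ref{thm:upper}.

\smallskip
The forest also shows that $q^+$ is q-hierarchical whenever $q$ is
locally q-hierarchical. Indeed, a variable in $\blk(C)$ belongs to
$\alpha^+$ iff $\alpha\in\at(C)$. The sets $\at(C)$ are nested along
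branches and disjoint otherwise, and the blocks that make up $F^+$ are
on top. By the next section, the condition of \citet{FIVM} is thus
necessary for counting with a reduced CQ, though not sufficient.

\section{Lower Bounds}
\label{sect:lower}

We use two sources of hardness. Given $M\subseteq[n]\times[n]$ and
$U\subseteq[n]$, say that $U$ \emph{hits} $j$ if $(i,j)\in M$ for some
$i\in U$. In the \emph{OMv problem}, one receives $M$ and then sets
$U_1,\dots,U_n$, and must output all $j$ hit by $U_t$ before receiving
$U_{t+1}$. The \emph{OMv conjecture} says that total time
$O(n^{3-\varepsilon})$ is impossible for every $\varepsilon>0$
\citep{HKNS15}.

In the \emph{existential marked ancestor problem}, the nodes of a fixed
rooted tree are marked and unmarked, and a query asks whether the path
from a given node to the root contains a marked node. \citet{AHR98}
prove that in the cell-probe model with word size $b$, there are
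$n$-node trees on which the worst-case query time $t_q$ and update time
$t_u$ of any deterministic algorithm satisfy
$t_q=\Omega(\log n/\log(t_u b\log n))$. For $b=O(\log n)$, this gives
$\max(t_q,t_u)=\Omega(\log n/\log\log n)$. \citet{ABMN19} have used this
bound for queries on dynamic trees.

\begin{theorem}\label{thm:lower}
Let $q$ be a reduced CQ. Unless the OMv conjecture fails, none of the
following can be maintained in time $m^{1/2-\varepsilon}$ for any
$\varepsilon>0$, even amortized:
\begin{enumerate}
\item testing, if $q$ is not locally t-hierarchical;
\item counting, if $q$ is not locally q-hierarchical;
\item enumeration, if $q$ is self-join free and not locally
q-hierarchical.
\end{enumerate}
In Points~1 and~2, unconditionally, no deterministic algorithm achieves
worst-case time $o(\log m/\log\log m)$. The same holds in Point~3 if
some region is bad because of a port of type {\bf P1}, in particular if
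$q$ has no quantified variables.
\end{theorem}

Fix a bad region $I$, an atom $\alpha\in\at(I)$, and a port
$w\notin\alpha^I$. For Point~1, we choose $I$ quantified, and for the
last claim we choose $w$ of type {\bf P1}. Let $J$ be the least set that
contains $w$ and, whenever it contains a variable of an atom in
$\at(I)$, contains all variables of that atom outside $\alpha^I$. Then
$J$ is connected and disjoint from $\alpha^I$. Moreover:
\begin{description}
\item[J1] $\alpha\in\at(I)\setminus\at(J)$ and
$\at(I)\cap\at(J)\neq\emptyset$;
\item[J2] if $X\to y$ is a rule of an atom in $\at(I)$ and $y\in J$,
then $X\cap J\neq\emptyset$.
\end{description}
For {\bf J1}, use $w\in V(I)$. For {\bf J2}, note that $y\notin\alpha^I$
implies $X\not\subseteq\alpha^I$.

The variables in $I$ will carry a row of $M$, and those in $J$ a column.
The set $J$ need not be a region, and here we depart from the static
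constructions. Atoms outside $\at(I)$ will hold only one column at a
time, so their rules cannot be violated.

For positive integers $i,j$, let
$h_{i,j}(x)=\langle x,i',j'\rangle$, where $i'=i$ if $x\in I$ and $i'=0$
otherwise, and $j'=j$ if $x\in J$ and $j'=0$ otherwise. Given $M$, $U$,
and a \emph{current column} $c$, the database $\D(M,U,c)$ contains, for
each atom $\beta$:
\begin{enumerate}
\item if $\beta\in\at(I)\cap\at(J)$, the facts $h_{i,j}(\beta)$ for all
$(i,j)\in M$;
\item if $\beta\in\at(I)\setminus\at(J)$, the facts $h_{i,c}(\beta)$ for
all $i\in U$;
\item if $\beta\notin\at(I)$, the single fact $h_{1,c}(\beta)$.
\end{enumerate}
The facts in Item~2 do not depend on $c$. Changing $c$, one element of
$U$, or one entry of $M$ thus takes constantly many updates. We perform
deletions first, so that each intermediate database is contained in one
of the form $\D(M,U,c)$.

A \emph{tagged database} is a $\Delta$-database together with a
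homomorphism $\tau$ to $\D_q$. A homomorphism $h$ from $q$ to it is
\emph{faithful} if $\tau\circ h$ is the identity. We tag $\D(M,U,c)$ by
$\tau(\langle x,i,j\rangle)=x$, and distinguish \emph{Case~A}, where
$\at(J)\not\subseteq\at(I)$, from \emph{Case~B}, where
$\at(J)\subseteq\at(I)$.

\begin{lemma}\label{lem:gadget}
$\D(M,U,c)$ satisfies $\Delta$. Its faithful homomorphisms are exactly
the $h_{i,j}$ with $i\in U$, $(i,j)\in M$, and, in Case~A, $j=c$.
\end{lemma}

\begin{proof}
Take $R\colon P\to p$ in $\Delta$ and two $R$-facts $h_{i,j}(\beta)$ and
$h_{i',j'}(\beta')$, as listed above, that agree on $P$. Then $\beta$
and $\beta'$ agree on $P$. As $\D_q$ satisfies $\Delta$, this FD gives
the same rule $X\to y$ for both atoms. If $y\in I$, then $X$ meets $I$,
and so $i=i'$. Let $y\in J$. If $\beta$ or $\beta'$ is in $\at(I)$, then
$X$ meets $J$ by {\bf J2}, and so $j=j'$. Otherwise $j=j'=c$. Thus
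$h_{i,j}(y)=h_{i',j'}(y)$.

A faithful homomorphism maps each atom to a fact created for that atom.
Adjacent variables of $I$ therefore receive the same row, and adjacent
variables of $J$ the same column. As $I$ and $J$ are connected, the
homomorphism is some $h_{i,j}$. By {\bf J1}, $i\in U$ and $(i,j)\in M$.
In Case~A, an atom in $\at(J)\setminus\at(I)$ forces $j=c$. Conversely,
each such $h_{i,j}$ maps every atom to one of the listed facts.
\end{proof}

A port of type {\bf P1} puts us in Case~A. Hence in Case~B, $w$ is an
answer variable and $I$ is quantified. The faithful homomorphisms then
yield exactly the answers $\bar a_j=h_{1,j}(\bar x)$ with $j$ hit by
$U$, and these are pairwise distinct since $w\in J$. We now show how
each task decides whether $U$ hits a given $j$.

\paragraph{Testing.}
Set $c=j$ and test $\bar a_j=h_{1,j}(\bar x)$. If $U$ hits $j$, then
$\bar a_j$ is an answer because $I$ is quantified. Conversely, let $h$ be
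a homomorphism with $h(\bar x)=\bar a_j$. Then $\sigma=\tau\circ h$ is
the identity on $F$ and thus an automorphism. So $h\circ\sigma^{-1}$ is
faithful and maps $\bar x$ to $\bar a_j$. By Lemma~\ref{lem:gadget}, $U$
hits $j$, in both cases.

\paragraph{Enumeration.}
As $q$ is self-join free, all homomorphisms are faithful. In Case~A, set
$c=j$ and wait for the first output. In Case~B, a complete enumeration
lists all columns hit by $U$ within $n+1$ delays.

\paragraph{Counting.}
For a tagged database $\D$, let $\nu(\D)$ be the number of tuples
$h(\bar x)$ with $h$ faithful. In Case~A, set $c=j$ and check whether
$\nu>0$. In Case~B, keep an additional empty row $n+1$ permanently in
$U$. Insert $(n+1,j)$ into $M$, compare the values of $\nu$ before and
after, and delete the entry again. The value is unchanged iff $j$ was
already hit.

It remains to obtain $\nu$ from the number of all answers. For tagged
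databases $\D$ and $\E$, let $\D\otimes\E$ consist of the facts
$R((d_1,e_1),\dots,(d_k,e_k))$ such that $R(\bar d)\in\D$,
$R(\bar e)\in\E$, and $\tau(\bar d)=\tau(\bar e)$. It satisfies
$\Delta$ and inherits the tags.

\begin{lemma}\label{lem:count}
For every reduced CQ $q$, there are tagged databases $\E_1,\dots,\E_r$
and rationals $\lambda_1,\dots,\lambda_r$ such that
$\nu(\D)=\sum_{s=1}^r\lambda_s\,|q(\D\otimes\E_s)|$ for all tagged
databases $\D$.
\end{lemma}

The proof is in Appendix~\ref{app:lower}. An update to $\D$ causes
constantly many admitted updates to each $\D\otimes\E_s$, whose size is
$O(|\D|)$. Running $r$ copies of a counting algorithm thus maintains
$\nu$.

\smallskip
To finish the proof of Theorem~\ref{thm:lower}, first take an OMv
instance. We build $\D(M,\emptyset,1)$ with $O(n^2)$ insertions. Each of
the $n$ rounds then needs $O(n)$ updates and $O(n)$ requests or delays.
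Since $m=O(n^2)$, time $m^{1/2-\varepsilon}$ per operation gives total
time $O(n^{3-2\varepsilon})$.

Now take a tree with nodes $[n]$. Let $(i,j)\in M$ iff $i$ is on the
path from $j$ to the root, and let $U$ be the set of marked nodes. The
tree is fixed, so the initial database is built at no cost in the
cell-probe model. Except for enumeration in Case~B, every marked
ancestor operation takes constantly many updates and requests or
delays. As $m=O(n^2)$, time $o(\log m/\log\log m)$ would contradict the
bound of \citet{AHR98}. This proves Theorem~\ref{thm:lower}.

\smallskip
Together, the two theorems give the classification. The last claim below
is proved in Appendix~\ref{app:lower}.

\begin{corollary}\label{cor:main}
Let $q$ be a reduced CQ. Testing can be maintained in constant time iff
$q$ is locally t-hierarchical, and counting iff $q$ is locally
q-hierarchical. If $q$ is self-join free and the OMv conjecture holds,
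then enumeration can be maintained in constant time iff $q$ is locally
q-hierarchical. Given $\Delta$ and a reduced $q$, both properties are
decidable in polynomial time.
\end{corollary}

\section{Static Databases}
\label{sect:static}

A CQ is \emph{acyclic} if it has a join tree, and \emph{free-connex} if
it is acyclic and remains so when an atom on its answer variables is
added. For self-join free $q$, \citet{CK20} show that the answers on
$\Delta$-databases can be enumerated with linear preprocessing and
constant delay if $q^+$ is free-connex. They also show that this is
impossible if $q^+$ is acyclic but not free-connex, unless Boolean
$n\times n$ matrices can be multiplied in time $O(n^2)$. For cyclic
$q^+$, their lower bound needs unary FDs.

For $k\geq3$, let $\LW_k$ be the Boolean CQ with the atoms
$S_\ell(z_1,\dots,z_{\ell-1},z_{\ell+1},\dots,z_k)$ for $\ell\in[k]$.
Evaluating it in linear time would allow us to detect $k$-cliques in
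$(k-1)$-uniform hypergraphs, triangles for $k=3$, in time linear in the
number of hyperedges. We assume that no $\LW_k$ can be evaluated in
linear time. This assumption suffices for the dichotomy without FDs
\citep{BB13}, and it is necessary since $\LW_k$ is itself cyclic. It is
not affected by the refutation of the stronger hyperclique hypothesis
due to \citet{Fischer26}.

\begin{theorem}\label{thm:static}
Let $q$ be self-join free, or reduced and Boolean, and let $q^+$ not be
acyclic. Then for some $k\geq3$, every database $\mathcal G$ can be
transformed in linear time into a $\Delta$-database $\D$ such that
$\LW_k$ holds in $\mathcal G$ iff $q(\D)\neq\emptyset$.
\end{theorem}

The theorem rests on the following lemma, proved in
Appendix~\ref{app:static}.

\begin{lemma}\label{lem:helly}
If $q^+$ is not acyclic, then there are regions $C_1,\dots,C_k$ with
$k\geq3$ such that any $k-1$ of the sets $\at(C_1),\dots,\at(C_k)$ have
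a common atom, but not all $k$.
\end{lemma}

Regions that pairwise share an atom form a clique embedding in the sense
of \citet{FKZ23} that respects the FDs. Such embeddings are the tool of
\citet{Deeds26}. Cliques in graphs can be found with fast matrix
multiplication, which is why their bound concerns combinatorial
algorithms. The new step in Lemma~\ref{lem:helly} is to pass to a
minimal subfamily, which always embeds $\LW_k$.

\begin{proof}[Proof of Theorem~\ref{thm:static}]
Take $C_1,\dots,C_k$ from Lemma~\ref{lem:helly}. For a $k$-tuple
$\bar v$, let $h_{\bar v}(x)=\langle x,f\rangle$, where $f$ maps each
$\ell$ with $x\in C_\ell$ to $v_\ell$. For each atom $\beta$, choose
$\ell$ with $\beta\notin\at(C_\ell)$. For every fact
$S_\ell(v_1,\dots,v_{\ell-1},v_{\ell+1},\dots,v_k)$ in $\mathcal G$, add
to $\D$ the fact $h_{\bar v}(\beta)$, which does not depend on $v_\ell$.
This takes linear time.

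Suppose that $h_{\bar v}(\beta)$ and $h_{\bar v'}(\beta')$ agree on the
left-hand side of an FD. As $q$ is reduced, the FD gives the same rule
$X\to y$ for $\beta$ and $\beta'$. Every $C_\ell$ that contains $y$ meets
$X$, so $h_{\bar v}(y)=h_{\bar v'}(y)$. Thus $\D$ satisfies $\Delta$, and
we tag it by first components.

If $\bar v$ satisfies $\LW_k$, then $h_{\bar v}$ is a homomorphism from
$q$ to $\D$. Conversely, assume that there is a homomorphism $h$. Then
there is a faithful one: $h$ itself if $q$ is self-join free, and
$h\circ(\tau\circ h)^{-1}$ if $q$ is reduced and Boolean. Since regions
are connected, it is some $h_{\bar v}$. For each $\ell$, some atom
$\beta$ lies in all sets $\at(C_1),\dots,\at(C_k)$ except
$\at(C_\ell)$. We must have chosen $\ell$ for $\beta$, and
$h_{\bar v}(\beta)$ records all of $\bar v$ except $v_\ell$. So $\bar v$
satisfies the $S_\ell$-atom of $\LW_k$.
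\end{proof}

\begin{corollary}
Assume that no $\LW_k$ can be evaluated in linear time and that Boolean
matrices cannot be multiplied in time $O(n^2)$. Then the answers to a
self-join free CQ $q$ on $\Delta$-databases can be enumerated with
linear preprocessing and constant delay iff $q^+$ is free-connex.
\end{corollary}

\section{Conclusion}

The FD-extension decides tractability on static databases, but under
updates it has to be computed region by region. Two gaps remain in our
results on enumeration, and both are present already without FDs. One is
self-joins. The other is an unconditional lower bound for Case~B, whose
simplest instance is $q(x)=\exists y\,R(x,y)\wedge S(y)$. Natural next
steps are unions of CQs, degree bounds in place of FDs, and the
combination of FDs with inclusion dependencies. We also do not know the
optimal update time for CQs with bad regions.

\appendix

\section{Proofs for Section~\ref{sect:upper}}
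\label{app:upper}

\begin{proof}[Proof of Lemma~\ref{lem:regions}]
For Point~1, $N(C)\subseteq K$ holds because $C$ is a component. Let
$X\to y$ be a rule with $y\in C$. Its atom is in $\at(C)$, so
$X\subseteq C\cup K$. Since $K$ is closed and $y\notin K$, the set $X$
meets $C$. Thus $C$ is a region. The same applies to all other
components, and $K\cup C$ is the intersection of their complements, so
it is closed.

For Point~2, the complement of $C$ is closed. Hence a set $X$ is
disjoint from $C$ iff $X^+$ is. Apply this to $\var(\alpha)$ and to $F$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $W=\alpha^C\cup(\var(q)\setminus V(C))$, so that
$W\cap V(C)=\alpha^C$. Since $C$ is not bad, $W$ contains all ports of
$C$. It therefore contains all variables of the atoms outside $\at(C)$,
and it contains $F$ if $C$ is quantified. So $X\subseteq W$ in all three
cases. The set $W$ is closed under the rules of the atoms outside
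$\at(C)$, as it contains their right-hand sides. It is closed under the
rules of the atoms in $\at(C)$, as these only mention $V(C)$ and
$\alpha^C$ is closed under them. Hence $X^+\subseteq W$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
For $\alpha\in\at(C)$, we have
$\key(C)\subseteq\alpha^+\cap V(C)\subseteq\alpha^C$ by
Lemma~\ref{lem:local}. It remains to show that the block is not empty.

Let $K=\bigcap_{\alpha\in\at(C)}\alpha^+$. We first prove
$K\cap C\neq\emptyset$. This is clear if $C\subseteq K$. Otherwise,
choose $\alpha\in\at(C)$ and a component $C'$ of $C\setminus\alpha^+$
such that $|C'|$ is maximal over all such choices. Since
$N(C)\subseteq\alpha^+$, the set $C'$ is a component of
$\var(q)\setminus\alpha^+$. It is thus a region with
$N(C')\subseteq\alpha^+$ and $\alpha\notin\at(C')$. In particular,
$C'\neq C$. As $C$ is connected, there is an $x\in N(C')\cap C$. We show
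that $x\in\beta^+$ for every $\beta\in\at(C)$.
\begin{itemize}
\item Let $\beta\in\at(C')$. The region $C'$ is not bad, so
Lemma~\ref{lem:local} gives
$x\in\alpha^+\cap V(C')\subseteq\beta^{C'}\subseteq\beta^+$.
\item Let $\beta\notin\at(C')$. Then $\beta^+\cap C'=\emptyset$ by
Lemma~\ref{lem:regions}. If $x\notin\beta^+$, then $C'\cup\{x\}$ is a
connected subset of $C\setminus\beta^+$, contrary to the choice of $C'$.
\end{itemize}
Thus $K\cap C\neq\emptyset$, which settles the case that $C$ is
quantified.

Now let $C$ not be quantified, so that $N(C)\subseteq F^+$. Take
$y\in K\cap C$. If $y\in F^+$, we are done. Otherwise, let $C''$ be the
component of $\var(q)\setminus F^+$ that contains $y$. It is a
quantified region. It is contained in $C$ since it is connected and
avoids $N(C)$, and it differs from $C$ since $C$ is not quantified. So
there is an $x\in N(C'')\cap C$, and $x\in F^+$. For every
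$\beta\in\at(C)$, we have $y\in\beta^+$ and hence $\beta\in\at(C'')$ by
Lemma~\ref{lem:regions}. Lemma~\ref{lem:local} gives
$x\in F^+\cap V(C'')\subseteq\beta^{C''}\subseteq\beta^+$. Therefore
$x\in\blk(C)$.
\end{proof}

\section{Proofs for Section~\ref{sect:lower}}
\label{app:lower}

The proof of Lemma~\ref{lem:count} combines inclusion-exclusion with
products, as in \citet{CM16}. The terms are separated by Dedekind's
argument for the linear independence of characters. What is specific to
FDs is the construction of separating databases that satisfy $\Delta$.

\begin{proof}[Proof of Lemma~\ref{lem:count}]
For an endomorphism $\rho$ of $q$, which need not fix $F$, and a tagged
database $\D$, let
\[
A_\rho(\D)=\{h|_{F^+}\mid h\text{ a homomorphism from $q$ to $\D$ with }
\tau\circ h=\rho\}.
\]
For a non-empty set $\Gamma$ of endomorphisms, let
$\chi_\Gamma(\D)=|\bigcap_{\rho\in\Gamma}A_\rho(\D)|$. By
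Lemma~\ref{lem:lookup}, $|q(\D)|=|\bigcup_\rho A_\rho(\D)|$ and
$\nu=\chi_{\{\mn{id}\}}$. A homomorphism to $\D\otimes\E$ with tags
$\rho$ is a pair of homomorphisms to $\D$ and $\E$ with tags $\rho$.
Hence $A_\rho(\D\otimes\E)$ can be identified with
$A_\rho(\D)\times A_\rho(\E)$, and
\begin{equation}\label{eq:mult}
\chi_\Gamma(\D\otimes\E)=\chi_\Gamma(\D)\cdot\chi_\Gamma(\E).
\end{equation}

\emph{Step 1: expanding the count.}
Call $\pi=\rho|_{F^+}$ the \emph{pattern} of $\rho$. Endomorphisms with
different patterns have disjoint sets $A_\rho(\D)$. Suppose that $\pi$ is
a permutation of $F^+$. Then some positive power of $\rho$ is the
identity on $F$. As $q$ is reduced, this power is an automorphism, and
so is $\rho$. Consequently,
$A_\rho(\D)=\{g\circ\pi\mid g\in A_{\mn{id}}(\D)\}$. This set depends
only on $\pi$ and has size $\nu(\D)$. Applying inclusion-exclusion to
each of the other patterns, we obtain
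\begin{equation}\label{eq:expand}
|q(\D)|=\kappa\cdot\nu(\D)+
\sum_{\Gamma\in\mathfrak G}(-1)^{|\Gamma|+1}\chi_\Gamma(\D).
\end{equation}
Here $\kappa\geq1$ is the number of patterns that permute $F^+$, and
$\mathfrak G$ consists of the non-empty sets of endomorphisms that have a
common pattern which does not permute $F^+$.

\emph{Step 2: separating databases.}
For a closed set $W$, define maps $e_0,e_1$ on $\var(q)$ by $e_b(x)=x$
if $x\in W$ and $e_b(x)=(x,b)$ otherwise. Let $\E_W$ consist of the facts
$e_b(\beta)$ for $\beta\in q$ and $b\in\{0,1\}$, tagged by
$\tau(e_b(x))=x$. It satisfies $\Delta$. In fact, if $e_b(\beta)$ and
$e_{b'}(\beta')$ agree on the left-hand side of an FD, then this FD
gives the same rule $X\to y$ for $\beta$ and $\beta'$. Either $b=b'$, or
$X\subseteq W$ and thus $y\in W$. In both cases, $e_b(y)=e_{b'}(y)$.

Let the members of $\Gamma$ have the common pattern $\pi$. Then
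$e_0\circ\pi$ and $e_1\circ\pi$ belong to $A_\rho(\E_W)$ for all
$\rho\in\Gamma$. Each variable in $W$ is the tag of only one constant.
Therefore
\begin{equation}\label{eq:sep}
\chi_\Gamma(\E_W)=1\ \text{ if }\pi(F^+)\subseteq W,\qquad
\chi_\Gamma(\E_W)\geq2\ \text{ otherwise.}
\end{equation}
We claim that for each $\Gamma\in\mathfrak G$, there is a closed $W$ with
$\chi_\Gamma(\E_W)\neq\nu(\E_W)$. Note that~\eqref{eq:sep} also applies
to $\nu$, whose pattern is the identity. If
$\pi(F^+)\not\subseteq F^+$, take $W=F^+$. Otherwise, take
$W=(\pi(F^+))^+\subseteq F^+$. This works provided that $W\neq F^+$.

Assume for a contradiction that $W=F^+$, and take $\rho\in\Gamma$. As
$\pi$ maps the finite set $F^+$ into itself, there are $0\leq s<t$ with
$\pi^s=\pi^t$. Choose them with $s$ minimal. If $s\geq1$, then
$\rho^{s-1}$ and $\rho^{t-1}$ are homomorphisms from $q$ to the
$\Delta$-database $\D_q$ that agree on $\pi(F^+)$. By
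Lemma~\ref{lem:lookup}, they agree on $W=F^+$, contradicting minimality.
So $s=0$ and $\pi$ permutes $F^+$, contradicting
$\Gamma\in\mathfrak G$. This proves the claim. We write $\E_\Gamma$ for
the database $\E_W$ obtained for $\Gamma$.

\emph{Step 3: eliminating terms.}
For $\Gamma\in\mathfrak G$, define a linear operator $T_\Gamma$ on
rational-valued functions $\varphi$ of tagged databases by
\[
(T_\Gamma\varphi)(\D)=\varphi(\D\otimes\E_\Gamma)
-\chi_\Gamma(\E_\Gamma)\cdot\varphi(\D).
\]
By~\eqref{eq:mult}, $T_\Gamma$ multiplies each $\chi_{\Gamma'}$ by a
scalar. The scalar is zero for $\Gamma'=\Gamma$, and by Step~2 it is
non-zero for $\nu$. Apply all operators $T_\Gamma$ to both sides
of~\eqref{eq:expand}. The right-hand side becomes a non-zero multiple of
$\nu(\D)$. The left-hand side becomes an integer combination of terms
$|q(\D\otimes\E)|$, where $\E$ is a product of some of the $\E_\Gamma$,
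the empty product being $\D_q$. Division gives the statement.
\end{proof}

\begin{proof}[Proof of the last claim of Corollary~\ref{cor:main}]
Build the relevant forest from Section~\ref{sect:upper}, top-down. Check
that the roots are anchored and that every node $C$ satisfies
$\blk(C)\neq\emptyset$ and $\key(C)\subseteq\alpha^C$ for all
$\alpha\in\at(C)$. Stop at the first failure. Blocks are disjoint, so at
most $|\var(q)|$ nodes pass and the time is polynomial. If $q$ has the
property in question, then all checks succeed by Lemmas~\ref{lem:local}
and~\ref{lem:block}. Conversely, the algorithm in
Section~\ref{sect:upper} uses nothing but the checked conditions. If
they hold, then testing or counting, respectively, can be maintained in
constant time. The unconditional part of Theorem~\ref{thm:lower} then
implies that $q$ has the property.
\end{proof}

\section{Proofs for Section~\ref{sect:static}}
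\label{app:static}

The first part of the following proof constructs a bramble, in the
hypergraph sense of \citet{AGG07}, that consists of regions.

\begin{proof}[Proof of Lemma~\ref{lem:helly}]
Let $G^+$ be the graph on $\var(q)$ in which two variables are adjacent
if they lie in a common set $\alpha^+$. By \citet{BFMY83}, a hypergraph
is acyclic iff it is chordal and conformal. So there is a set $Y$ that
is either a chordless cycle of $G^+$ of length at least four, or a
clique of $G^+$ that is contained in no $\alpha^+$. In the first case,
each $\alpha^+$ contains at most two vertices of $Y$, and if it contains
two, they are consecutive. In both cases, we thus have for every atom
$\alpha$:
\begin{itemize}
\item[$(*)$] $Y\setminus\alpha^+$ is non-empty and connected in $G^+$,
and each vertex of $Y$ is in this set or has a $G^+$-neighbor in it.
\end{itemize}

We next show that $Y\setminus\alpha^+$ lies in a single component of
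$\var(q)\setminus\alpha^+$, with components taken in $q$ as before. Let
$y,y'\in\beta^+\setminus\alpha^+$ for an atom $\beta$, and let $C$ be the
component of $y$. By Lemma~\ref{lem:regions}, $\beta\in\at(C)$, so
$\var(\beta)$ is contained in the closed set $C\cup\alpha^+$. Hence so is
$\beta^+$, and $y'\in C$. With~$(*)$, this gives the required component,
which we call $C_\alpha$. It is a region, and
$\alpha\notin\at(C_\alpha)$. In particular, the sets $\at(C_\alpha)$ for
$\alpha\in q$ have no common atom.

Any two of them do have a common atom. For atoms $\alpha$ and $\beta$,
$(*)$ gives $y\in Y\setminus\alpha^+$ and $y'\in Y\setminus\beta^+$ that
are equal or adjacent in $G^+$. Some $\gamma^+$ contains both and thus
meets $C_\alpha$ and $C_\beta$. By Lemma~\ref{lem:regions},
$\gamma\in\at(C_\alpha)\cap\at(C_\beta)$.

Finally, let $C_1,\dots,C_k$ be an inclusion-minimal subfamily of the
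regions $C_\alpha$ such that $\at(C_1),\dots,\at(C_k)$ have no common
atom. Then $k\geq3$ by the previous paragraph, and by minimality any
$k-1$ of these sets have a common atom.
\end{proof}

\end{document}
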